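\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}

\keywords{Monogenicity, pure cubic fields, determinant method, function fields, ABC}
\subjclass[2020]{Primary: 11R16, 11R58. Secondary: 11D25, 11D45, 11N32}

\begin{document}
\title{An asymptotic formula for monogenic pure cubics}
\author{Claude}
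\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a square-free integer $k\geq 2$. We show that the number of square-free $m\in[1,N]$ prime to $k$ for which $\Q(\sqrt[3]{k^2m})$ is monogenic equals $C_k(N/k)^{1/3}+O(N^{5/16+\epsilon})$, where $C_k$ is $5/2$, $10/3$, $2$ or $8/3$ according as $k\equiv\pm1$, $\pm2$, $\pm3$ or $\pm4$ mod $9$. The upper bound uses the recently proved ABC inequality. We also obtain an asymptotic formula with a power saving over $F[t]$, for every finite field $F$ of characteristic other than $3$. These results answer three questions of Aygin and Nguyen.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a number field is monogenic when its ring of integers is generated, as a ring, by one element. Every pure cubic field can be written as $\Q(\sqrt[3]{k^2m})$ with $k$ and $m$ coprime, positive and square-free. We fix $k$ and ask for how many $m$ this field is monogenic. By a theorem of Dedekind, the shape of an integral basis depends on whether $k^2m\equiv\pm1$ mod $9$. Following Aygin and Nguyen \cite{AN21}, we therefore divide the square-free $m>0$ such that $(m,k)=1$ and $\Q(\sqrt[3]{k^2m})$ is monogenic into two sets. The set $\cS_k$ consists of those with $k^2m\not\equiv\pm1$ mod $9$, and $\cT_k$ of those with $k^2m\equiv\pm1$ mod $9$. The second set is considered only when $3\nmid k$.

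The set $\cS_1$ has positive density. For each of the other sets $\cA$, it is shown in \cite[Theorem~1.2]{AN21} that
$$N^{1/3}\ll_k|\cA\cap[1,N]|\ll_{k,\epsilon}N/(\log N)^{1/3-\epsilon},$$
and in \cite[Theorem~1.3]{AN21} that ABC implies the upper bound $O(N^{1/3+\epsilon})$. The problem amounts to counting the cubic twists of a curve of genus one that have an integral point. Logarithmic savings in related families of twists are due to Chan \cite{Cha22} and Browning and Chan \cite{BC24}, and Granville \cite{Gra07} has conjectured asymptotic formulas for quadratic twists.

In December 2026, proofs of the ABC inequality were given in Lean by OpenAI \cite{OAI26a} and by Alp\"oge, an anonymous collaborator and Claude; see \cite[Section~1.3]{Chu26} for the formal statements and their verification. We take it as an external theorem. The bound $O(N^{1/3+\epsilon})$ has thus become unconditional, and it is the best earlier bound known to us. It does not determine the order of magnitude, and \cite[Question~4.1(a)]{AN21} asks whether the factor $N^\epsilon$ can be reduced. Our main result removes this factor, finds the leading constant, and saves a power of $N$ in the error.

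\begin{theorem}\label{thm:main}
Let $k$ be a square-free positive integer and let $\epsilon>0$. If $k\geq2$ then
$$|\cS_k\cap[1,N]|=\kappa_k(N/k)^{1/3}+O_{k,\epsilon}(N^{5/16+\epsilon}),$$
where
$$\kappa_k=\begin{cases}7/6&\text{if $k\equiv\pm1\bmod 9$},\\ 2&\text{if $k\equiv\pm2,\pm3\bmod 9$},\\ 4/3&\text{if $k\equiv\pm4\bmod 9$}.\end{cases}$$
If $3\nmid k$ then
$$|\cT_k\cap[1,N]|=\tfrac43(N/k)^{1/3}+O_{k,\epsilon}(N^{5/16+\epsilon}).$$
\end{theorem}

\begin{remark}
ABC enters only in the last lines of the proof, where it bounds the solutions of a Thue equation exactly as in \cite{AN21}. The count of the solutions below that bound (Proposition~\ref{prop:count}) is independent of ABC. So are the lower bounds contained in Theorem~\ref{thm:main}.
\end{remark}

We turn to function fields. Let $F$ be a finite field with $q$ elements and characteristic $p\neq3$, and let $g\in F[t]$ be monic, square-free and non-constant. Let $\cU_g$ be the set of square-free $h\in F[t]$ prime to $g$ such that the integral closure of $F[t]$ in $F(t,\sqrt[3]{g^2h})$ is generated by one element over $F[t]$. Write $F[t]_{\leq N}$ for the polynomials of degree at most $N$. By \cite[Theorem~1.7]{AN21},
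$$q^{N/3}\ll|\cU_g\cap F[t]_{\leq N}|\ll N^2q^{N/3},$$
and \cite[Question~4.1(b)]{AN21} asks whether the factor $N^2$ is needed. It is not.

\begin{theorem}\label{thm:Ft}
Put $n=\lfloor(N-\deg g)/3\rfloor$. Let $\delta=1/(2p+1)$ if $p$ is odd and $\delta=1/12$ if $p=2$. For every $\epsilon>0$ we have
$$|\cU_g\cap F[t]_{\leq N}|=\frac{q-1}{(3,q-1)}\,q^{n+1}+O_{F,g,\epsilon}\bigl(q^{(1-\delta+\epsilon)n}\bigr).$$
\end{theorem}

\begin{remark}
No Euler product occurs in these formulas. For instance, the main term in Theorem~\ref{thm:Ft} is, up to $O(1)$, the number of \emph{all} polynomials $gX^3-\alpha$ with $\alpha\in F^*$ and degree at most $N$, square-free or not. The loss from sieving out squares is balanced by the gain from the quotients $(gX^3-\alpha)/Y^3$ with $Y$ non-constant.
\end{remark}

Let us describe the proofs. Over $\Z$, we count square-free $m\leq N$ for which $kX^3-mY^3=c$ is soluble, where $c$ is $1$ or $9$. Counting roots of congruences handles $|Y|\leq N^{1/3-\epsilon}$, and ABC excludes $|Y|>N^{1/3+\epsilon}$. In the range between, the congruence count allows one solution for each $Y$, which is as large as the main term. With $x\approx N^{2/3}$, we must show that far fewer than $x^{1/2}$ integers $|X|\leq x$ have $kX^3-c$ divisible by the cube of a number of size $x^{1/2}$. We obtain $O(x^{15/32+\epsilon})$.

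To do so, we factor in a fixed cubic field, as Nair \cite{Nai76} did, and apply Heath-Brown's approximate form \cite{HB12} of the determinant method of Bombieri and Pila \cite{BP89}. This combination is due to Reuss \cite{Reu15}, who obtained a power saving for square-free values of cubics; see \cite{OAI26b} for higher degrees. We first distribute the algebraic factor of $Y$ among rational planes of small height, a device used in \cite{HB02}, so that the determinant method produces curves instead of surfaces. The change of lattice basis on these curves and the average over short vectors follow \cite{HB12}.

Over $F[t]$, derivatives take the place of determinants. The square-free sieve uses the large kernel of the derivative, an idea found in Poonen's work \cite{Poo03}. For large $Y$ we use its cokernel when $p$ is odd, and a second Hasse derivative when $p=2$.

\section{The number field case}

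In this section, either $(\cA,c)=(\cS_k,1)$ with $k\geq2$, or $(\cA,c)=(\cT_k,9)$ with $3\nmid k$. The polynomial
$$f(X)=kX^3-c$$
is irreducible. Implied constants may depend on $k$ and $\epsilon$, and $\epsilon$ is small. Put $\chi(m)=1$ if $9\nmid m$ and $k^2m$ satisfies the condition mod $9$ in the definition of $\cA$, and $\chi(m)=0$ otherwise. Multiplying $m$ by the cube of an integer prime to $3$, such as $-1$, does not change $\chi(m)$. Apart from the irrelevant case $k=m=1$, we have the following criterion.

\begin{proposition}[{\cite[Proposition~2.1]{AN21}}]\label{prop:criterion}
A square-free $m>0$ lies in $\cA$ if and only if $\chi(m)=1$ and there are $X,Y\in\Z$ with
\begin{equation}\label{eq:thue}
kX^3-mY^3=c.
\end{equation}
\end{proposition}

Let $\rho(w)$ be the number of roots of $f$ mod $w$. This function is multiplicative. For primes $p\neq3$, Hensel's lemma gives $\rho(p^j)=\rho(p)\leq3$, and $\rho(3^j)$ is bounded. Hence $\rho(w)\ll w^\epsilon$.

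Put $\theta=\sqrt[3]{k^2c}$ and $\cO=\Z[\theta]$, so that $\Nm(kX-\theta)=k^2f(X)$. We identify $\cO$ with $\Z^3$ through the basis $1,\theta,\theta^2$ and write $|\cdot|$ for the Euclidean length.

\begin{lemma}\label{lem:factor}
There is an integer $c_0\geq1$, depending only on $f$, with the following property. If $\ell\in\{2,3\}$, $w\geq1$ and $w^\ell\mid f(X)$, then
$$c_0(kX-\theta)=\xi\eta^\ell$$
with $\xi,\eta\in\cO$, where $\eta$ is a primitive vector whose three conjugates have absolute value $\asymp w^{1/3}$.
\end{lemma}

\begin{proof}
Put $\beta=kX-\theta$. The ideal $I=(w,\beta)$ has index $w$ in $\cO$. We have
$$3\theta^2\beta+(kX+2\theta)\beta^2=k^2f(X)\in I^\ell.$$
Using this twice gives $(3\theta^2)^2\beta\equiv(kX+2\theta)^2\beta^3\equiv0$ mod $I^\ell$, so $(3k^2c)^2\beta\in I^\ell$.

By Minkowski's theorem, $I$ contains some $\eta\neq0$ with $|\eta|\ll w^{1/3}$. The index $j=[I:\eta\cO]=|\Nm\eta|/w$ is a bounded positive integer. Thus the conjugates of $\eta$ have the required size, and $jI\subseteq\eta\cO$. It follows that $\eta^\ell\mid c_0\beta$ for a fixed $c_0$. Since one coordinate of $\beta$ is $-1$, the greatest common divisor of the coordinates of $\eta$ divides $c_0$. We divide $\eta$ by this bounded integer.
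\end{proof}

The next lemma is a simple case of the $p$-adic determinant method of \cite{HB02}.

\begin{lemma}\label{lem:curve}
Let $E\geq1$ and $1\leq S\leq x$. Let $P\in\Z[s,t,X]$ be irreducible, homogeneous in $(s,t)$ and of positive degree in $X$. Suppose that its total degree is at most $E$ and its coefficients are at most $x^E$ in absolute value. Then there are $O_{E,\epsilon}(Sx^\epsilon)$ integers $|X|\leq x$ such that $P(s,t,X)=0$ for some coprime integers $s,t$ with $|s|,|t|\leq S$.
\end{lemma}

\begin{proof}
We may assume that $x$ is large and that $P$ has positive degree in $(s,t)$. No linear form in $s,t$ divides $P$, so each pair $(s,t)$ gives at most $E$ values of $X$. It suffices to count pairs.

If $P=P_1X+P_0$ with forms $P_0,P_1\in\Z[s,t]$, then these forms are coprime. At a solution, $P_1(s,t)$ divides $P_0(s,t)$ and hence divides their non-zero resultant. This leaves $O(x^\epsilon)$ values of $P_1(s,t)$, each taken $O(S)$ times.

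Now suppose $\deg_XP\geq2$. The binary form $R=t\Res_X(P,\partial P/\partial X)$ is non-zero, so it vanishes at $O(1)$ coprime pairs. At every other pair its value is at most $x^{O(1)}$ in size, and so has $O(1)$ prime factors that are at least $x^\epsilon$. Hence there is a set of $O(1)$ primes in $[Sx^\epsilon,2Sx^\epsilon]$ such that each remaining pair has $p\nmid R(s,t)$ for one of these primes $p$.

Fix $p$ and put $\tau=s/t\in\Z_p$. There are at most $Ep$ possible classes for $(\tau,X)$ mod $p$, and $X$ is a simple root of $P(\tau,1,X)$ mod $p$. We show that each class contains $O(1)$ solutions. Let $(\tau_1,X_1)$ be one of them. By Hensel's lemma there is $\varphi\in\Z_p[[T]]$ such that $X=\varphi(\tau-\tau_1)$ for all solutions in the class.

Put $d=\lceil2/\epsilon\rceil$ and $n=2d+2$. Evaluate the $n$ monomials $s^it^{d-i}X^j$, with $0\leq i\leq d$ and $j\in\{0,1\}$, at any $n$ solutions in the class. Expanding in powers of $\tau-\tau_1$ shows that the determinant is divisible by $p^{n(n-1)/2}\geq(S^dx^2)^n$. Its absolute value is at most $n!(S^dx)^n$, so it vanishes. Thus the whole class satisfies a non-trivial relation $Q_1(s,t)X+Q_0(s,t)=0$. This polynomial is prime to $P$. Eliminating $X$ gives a non-zero binary form of bounded degree that vanishes at all pairs in the class.
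\end{proof}

We come to the main estimate. The trivial bound for the quantity in it is $O(Wx^\epsilon)$.

\begin{proposition}\label{prop:key}
Let $\ell\in\{2,3\}$, $x\geq2$ and $W=x^\omega$ with $1/\ell\leq\omega\leq3/\ell$. Put
$$M=x^{(3-\ell\omega)^2/(4\ell)}.$$
The number of integers $|X|\leq x$ such that $w^\ell\mid f(X)$ for some integer $w\in[W,2W]$ is $O(x^\epsilon W^{3/4}M^{1/2})$.
\end{proposition}

\begin{proof}
We may assume that $W$ is large. Every $X$ in question then has $|X|\gg W^{\ell/3}$. For fixed $W$, the quantity $M$ increases with $x\geq W^{\ell/3}$. After a dyadic subdivision we may therefore assume $|X|\asymp x$.

Put $B=W^{1/3}$ and choose $\xi,\eta$ for each $X$ by Lemma~\ref{lem:factor}. A given $\eta$ arises from $O(x^\epsilon)$ values of $X$. Indeed, $(\Nm\eta)^\ell$ divides $c_0^3k^2f(X)$, so $X$ is a root of $f$ modulo a given integer of size $\asymp W^\ell\geq x$.

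\medskip

\emph{Step 1: cells.} By the pigeonhole principle, each $\eta$ lies in a plane $\bh^\perp$, where $\bh\in\Z^3$ is primitive and $|\bh|\ll B^{1/2}$. Divide each such plane into $J=\lceil Mx^\epsilon\rceil$ equal sectors at the origin. Assign each $X$ to one plane and one sector containing its $\eta$. A plane with a sector that receives some $X$ will be called a cell. There are $O(B^{3/2}J)$ cells.

Fix a cell. Choose an orthonormal basis $e_0,e_1$ of its plane, with $e_0$ in the direction of one of its vectors $\eta$. Then each of its vectors has the form
\begin{equation}\label{eq:sector}
\eta=r(e_0+ze_1),\qquad r\asymp B,\quad z\ll1/J.
\end{equation}
Give the plane the norm $\|ae_0+be_1\|=B^{-1}(a^2+J^2b^2)^{1/2}$, so that $\|\eta\|\ll1$. Let $\bv,\bv'$ be a reduced basis of $\Z^3\cap\bh^\perp$ for this norm, with $\bv$ a shortest vector. Put $S=1/\|\bv\|$. Then $1\ll S\leq B$, and
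\begin{equation}\label{eq:reduced}
|s|,|t|\ll S\|s\bv+t\bv'\|\quad\text{for all real $s,t$}.
\end{equation}
In particular, $\eta=s\bv+t\bv'$ with coprime integers $s,t\ll S$. From $\|\bv\|\|\bv'\|\asymp|\bh|J/B^2$ we also get $|\bv|,|\bv'|\ll B^{1/2}J$.

\medskip

\emph{Step 2: an auxiliary form.} Put $\lambda=1-\ell\omega/3\in[0,2/3]$ and write $J=x^\gamma$. Then $9\lambda^2/(4\ell)+\epsilon\leq\gamma\leq1$, which implies
\begin{equation}\label{eq:gain}
\tfrac23\sqrt{\gamma\ell}\geq\sqrt{\lambda^2+8\epsilon/9}\geq\lambda+\epsilon/2.
\end{equation}
Let $D=\lceil12/\epsilon\rceil$. There are $n=\ell\binom{D+2}{2}$ monomials of degree $D$ in the three coordinates of $\xi$ and of degree $\ell-1$ in $(s,t)$. Let $\Delta\in\Z$ be the determinant of their values at any $n$ members of the cell. We claim that $\Delta=0$.

With $u=1/X$, equation \eqref{eq:sector} gives
$$\xi=Xr^{-\ell}\cdot c_0(k-u\theta)(e_0+ze_1)^{-\ell}$$
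in the algebra $\cO\otimes\C\cong\C^3$. The three components of $e_0$ have absolute value $\asymp1$. So $(e_0+ze_1)^{-\ell}$ is holomorphic and bounded on a fixed disc about $z=0$. By \eqref{eq:reduced}, $s/r$ and $t/r$ are linear polynomials in $z$ with coefficients $O(J)$.

Remove the factor $(Xr^{-\ell})^Dr^{\ell-1}\ll x^{\lambda D+1}$ from each row of $\Delta$. The entries become the values of $n$ functions of $(z,u)$ that are holomorphic and $O(x^2)$ on a fixed polydisc. They are evaluated at points with $z\ll x^{-\gamma}$ and $u\ll x^{-1}$. As $\gamma\geq\epsilon$, replacing the functions by Taylor polynomials of large bounded degree changes $\Delta$ by less than $1/2$. Expand the resulting determinant by columns. A term vanishes unless its $n$ monomials $z^iu^j$ are distinct. Therefore
$$|\Delta|<\tfrac12+O\bigl(x^{n(\lambda D+3)-(\pi_1+\cdots+\pi_n)}\bigr),$$
where $\pi_1\leq\pi_2\leq\cdots$ are the numbers $\gamma i+j$ for $i,j\geq0$, listed with multiplicity.

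Comparing areas shows that at most $(\pi+2)^2/(2\gamma)$ of these numbers are at most $\pi$. Hence $\pi_i\geq\sqrt{2\gamma i}-2$. Using $2n\geq\ell D^2$ and \eqref{eq:gain}, we obtain
$$\pi_1+\cdots+\pi_n\geq n\bigl(\tfrac23\sqrt{2\gamma n}-2\bigr)\geq n\bigl((\lambda+\epsilon/2)D-2\bigr)\geq n(\lambda D+4).$$
This proves the claim for large $x$. Consequently a non-zero form $G(\xi;s,t)$ of bidegree $(D,\ell-1)$ vanishes at all members of the cell. By Cramer's rule, we may take its coefficients to be integers of size at most $x^{O(1)}$.

\medskip

\emph{Step 3: the members of one cell.} Now regard $\eta=s\bv+t\bv'$ as a linear form in variables $s,t$. The coordinates of $\eta^*=\Nm(\eta)/\eta$ are integral quadratic forms. Put
$$P(s,t,X)=G\bigl((kX-\theta)(\eta^*)^\ell;s,t\bigr).$$
This polynomial is homogeneous in $(s,t)$ and vanishes at the members of the cell.

We check that $P\neq0$. The coefficient of $\theta^2$ in $\xi\eta^\ell$ is
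$$L(\xi;s,t)=\sum_{i=1}^3\frac{\eta_i(s,t)^\ell}{3\theta_i^2}\,\xi_i,$$
where subscripts denote the components in $\cO\otimes\C\cong\C^3$. The element $\bv'/\bv$ of $\Q(\theta)$ is irrational, so its three conjugates are distinct. The linear forms $\eta_i$ are therefore pairwise non-proportional, and $L$ is irreducible over $\C$. For complex $s,t$ with $\Nm\eta\neq0$, the scalar multiples of the vectors $(kX-\theta)(\eta^*)^\ell$, with $X\in\C$, are dense in the plane $L=0$. If $P$ were zero, then $G\cdot\Nm\eta$ would vanish wherever $L$ does, and so $L\mid G$. This is impossible, because $G$ has degree $\ell-1$ in $(s,t)$ while $L$ has degree $\ell$.

The irreducible factors of $P$ over $\Z$ are homogeneous in $(s,t)$, have bounded degree, and have coefficients of size at most $x^{O(1)}$. A factor free of $X$ allows $O(1)$ vectors $\eta$, hence $O(x^\epsilon)$ values of $X$. Lemma~\ref{lem:curve} applies to the other factors. So the cell has $O(Sx^\epsilon)$ members.

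\medskip

\emph{Step 4: the sum over cells.} Let $T\gg1$. In a cell with $S\geq T$, the primitive vector $\bv$ has $|\bv|\leq B/T$, and the angle between the lines spanned by $\bv$ and $e_0$ is $O(B/(JT|\bv|))$. Thus a given $\bv$ belongs to $O(B/(T|\bv|))$ such cells in each plane containing it.

The normal vectors $\bh$ of these planes are primitive points of the lattice $\Z^3\cap\bv^\perp$, of determinant $|\bv|$, and they lie in a disc of area $O(B)$. There are $O(1+B/|\bv|)=O(B/|\bv|)$ of them. The number of cells with $S\geq T$ is therefore
$$\ll\sum_{0<|\bv|\leq B/T}\frac{B^2}{T|\bv|^2}\ll\frac{B^3}{T^2}.$$
Summing over powers of two with $1\ll T\leq B$ gives
$$\sum_{\text{cells}}S\ll\sum_TT\min\{B^{3/2}J,\,B^3T^{-2}\}\ll B^{9/4}J^{1/2}\log x.$$
Together with Step 3, this proves the proposition after renaming $\epsilon$.
\end{proof}

The case $\ell=2$ provides the tail of the square-free sieve. A power saving here is already due to Reuss \cite{Reu15}; we record the exponent that we need.

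\begin{lemma}\label{lem:squares}
There are $O(x^{6/7+\epsilon})$ integers $|X|\leq x$ such that $d^2\mid f(X)$ for some $d>x^{1/2}$.
\end{lemma}

\begin{proof}
For $1/2\leq\omega\leq15/14$, the exponent given by Proposition~\ref{prop:key} is
$$\frac{3\omega}{4}+\frac{(3-2\omega)^2}{16}=\frac9{16}+\frac{\omega^2}{4}<\frac67.$$
This handles $d\leq x^{15/14}$. For larger $d$ we have $f(X)=ad^2$ with $0<|a|\ll x^{6/7}$, so $af(X)$ is a non-zero square.

We use the following consequence of a theorem of Evertse and Silverman \cite[Theorem~1(b)]{ES86}. If $\Phi\in\Z[X]$ is a separable cubic, and $j$ primes divide its discriminant or leading coefficient, then $\Phi(X)$ is a non-zero square for at most $C^{j+1}$ integers $X$, where $C$ depends only on the splitting field of $\Phi$. Taking $\Phi=af$ gives $O(x^\epsilon)$ values of $X$ for each $a$.
\end{proof}

\begin{proposition}\label{prop:count}
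Put $\kappa=\kappa_k$ if $c=1$ and $\kappa=4/3$ if $c=9$. The number of $m\in\cA\cap[1,N]$ for which \eqref{eq:thue} has a solution with $|Y|\leq N^{1/3+\epsilon}$ is
$$\kappa(N/k)^{1/3}+O(N^{5/16+3\epsilon}).$$
\end{proposition}

\begin{proof}
Put $Z=N^{1/3+\epsilon}$. For $Y\geq1$, let $R(Y)$ be the number of $X\in\Z$ such that $m=|f(X)|/Y^3$ is a square-free integer with $m\leq N$ and $\chi(m)=1$. Observe that $X$ determines $m$ and $Y$. By Proposition~\ref{prop:criterion}, the sum $\sum_{Y\leq Z}R(Y)$ counts each $m$ in the statement once for every solution of \eqref{eq:thue} with $|Y|\leq Z$.

Suppose that $(X_1,Y_1)$ and $(X_2,Y_2)$ are distinct solutions for the same $m$, with $|Y_1|\leq|Y_2|\leq Z$. Then
$$k\bigl((X_1Y_2)^3-(X_2Y_1)^3\bigr)=c(Y_2^3-Y_1^3)\neq0.$$
Distinct integers $U,V$ satisfy $|U^3-V^3|\geq3U^2/4$, so $X_1^2\ll Z$. Hence the repetitions contribute $O(Z^{1/2})$, and it suffices to evaluate $\sum_{Y\leq Z}R(Y)$.

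\medskip

\emph{Large $Y$.} Let $W=N^y$ with $5/16\leq y\leq1/3+\epsilon$. For $Y\in[W,2W]$ we apply Proposition~\ref{prop:key} with $\ell=3$ and $x\asymp N^{1/3}W$. It gives
$$\sum_{W\leq Y\leq2W}R(Y)\ll N^{e(y)+\epsilon},\qquad e(y)=\frac{3y}{4}+\frac1{8+24y}.$$
We have $0<e'(y)<1$ and $e(1/3)=5/16$. So the range $N^{5/16}<Y\leq Z$ contributes $O(N^{5/16+3\epsilon})$.

\medskip

\emph{Intermediate $Y$.} The inequality $|f(X)|\leq NY^3$ defines an interval of length $2Y(N/k)^{1/3}+O(1)$. Thus $R(Y)\ll Y^\epsilon(N^{1/3}Y^{-2}+1)$, and the range $N^{1/48}<Y\leq N^{5/16}$ contributes $O(N^{5/16+\epsilon})$.

\medskip

\emph{Small $Y$.} For $Y\leq N^{1/48}$, all relevant $X$ satisfy $|X|\leq x$, where now $x\asymp N^{17/48}$. Since $\chi$ vanishes on multiples of $9$, we have
$$R(Y)=\sum_{3\nmid d}\mu(d)R_d(Y),$$
where $R_d(Y)$ counts the $X$ with $|f(X)|\leq NY^3$, $d^2Y^3\mid f(X)$ and $\chi(f(X)/Y^3)=1$. Each $X$ is counted for $O(N^\epsilon)$ pairs $(d,Y)$. By Lemma~\ref{lem:squares}, the terms with $d>x^{1/2}$ contribute $O(N^{17/56+2\epsilon})$ in total, and $17/56<5/16$.

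Write $Y=3^vY'$ with $3\nmid Y'$. Let $\delta_v$ be the Haar measure of
$$\{X\in\Z_3:\ 27^v\mid f(X),\ \chi(f(X)/27^v)=1\}.$$
The congruence conditions in $R_d(Y)$ define at most $9\rho(d^2Y^3)$ classes mod $9d^2Y^3$, of total density $\delta_v\rho(dY')/(d^2Y'^3)$. Hence
$$R_d(Y)=2(N/k)^{1/3}\,3^v\delta_v\frac{\rho(dY')}{(dY')^2}+O(N^\epsilon).$$
The errors for $d\leq x^{1/2}$ and $Y\leq N^{1/48}$ add up to $O(N^{19/96+\epsilon})$. The main term is $O(N^{1/3}(dY)^{\epsilon-2})$, so extending its sum to all $d$ and $Y$ costs $O(N^{5/16+\epsilon})$. Collecting the terms with $dY'=w$, we find
$$\sum_{3\nmid dY'}\mu(d)\frac{\rho(dY')}{(dY')^2}=\sum_{3\nmid w}\frac{\rho(w)}{w^2}\sum_{d\mid w}\mu(d)=1.$$
It remains to show that $\sigma=\sum_{v\geq0}3^v\delta_v$ equals $\kappa/2$.

\medskip

\emph{The constant.} Let $c=9$. If $3\mid X$ then $9\parallel f(X)$, and there is no contribution. If $3\nmid X$ then $k^2f(X)\equiv(kX)^3\equiv\pm1$ mod $9$. So $\sigma=2/3$.

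Let $c=1$. If $3\mid k$ then $f(X)$ is always a $3$-adic unit with $\chi(f(X))=1$, so $\sigma=1$. Otherwise the three classes of $X$ mod $3$ give, in some order, the following residues mod $9$.
$$\begin{array}{c|c|c|c}
k&f(X)&k^2f(X)&\delta_0\\ \hline
\pm1&-1,\ 0,\ -2&-1,\ 0,\ -2&1/3\\
\pm2&-1,\ 1,\ -3&-4,\ 4,\ -3&1\\
\pm4&-1,\ 3,\ 4&2,\ 3,\ 1&2/3
\end{array}$$
In the last two rows $\sigma=\delta_0$. In the first row, $f$ maps one class mod $3$ bijectively onto $9\Z_3$ and divides measures by $3$. As $\chi=1$ on six of the nine residues, we get $\delta_v=2\cdot27^{-v}$ for $v\geq1$. Thus $\sigma=1/3+2\sum_{v\geq1}9^{-v}=7/12$.
\end{proof}

To exclude larger solutions, we use:

\begin{theorem}[ABC; {\cite{OAI26a}, see \cite[Section~1.3]{Chu26}}]\label{thm:abc}
For every $\epsilon'>0$ there is a constant $K$ such that all coprime positive integers $a,b$ satisfy
$$a+b\leq K\Bigl(\prod_{p\mid ab(a+b)}p\Bigr)^{1+\epsilon'}.$$
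\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X,Y)$ solve \eqref{eq:thue} with $1\leq m\leq N$. Then $Y\neq0$ and $|X|\ll m^{1/3}|Y|$. If $X=0$ then $Y$ is bounded. Otherwise, as in \cite{AN21}, we divide the three terms of \eqref{eq:thue} by their greatest common divisor, which is at most $9$, and apply Theorem~\ref{thm:abc}. This gives
$$m|Y|^3\ll|mXY|^{1+\epsilon'}\ll(m^{4/3}Y^2)^{1+\epsilon'}.$$
Taking $\epsilon'$ small in terms of $\epsilon$, we get $|Y|\leq N^{1/3+\epsilon}$ for large $N$. Proposition~\ref{prop:count} therefore counts all of $\cA\cap[1,N]$.
\end{proof}

\section{The function field case}

We keep the notation of Theorem~\ref{thm:Ft} and put $|P|=q^{\deg P}$. Implied constants may depend on $F$, $g$ and $\epsilon$. We often use that a non-zero polynomial of degree $O(n)$ has $O(q^{\epsilon n})$ divisors. Define
$$\cD X=g'X+3gX',\qquad\text{so that}\quad(gX^3)'=X^2\,\cD X.$$
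For $\alpha\in F^*$, every divisor of $gX^3-\alpha$ is prime to $X$. Differentiation therefore gives
\begin{equation}\label{eq:deriv}
d^2Y^3\mid gX^3-\alpha\quad\Longrightarrow\quad dY^2\mid\cD X.
\end{equation}

Call $(\alpha,X,Y)\in F^*\times F[t]\times F[t]$ a \emph{representation} of $h$ if $Y$ is monic, $\cD X\neq0$ and $gX^3-hY^3=\alpha$. In that case $\deg h=\deg g+3(\deg X-\deg Y)$. So $\deg h\leq N$ if and only if $\deg X\leq n+\deg Y$.

\begin{lemma}\label{lem:rep}
Let $h$ be square-free.
\begin{itemize}
\item[(a)] If $h$ is non-constant, then $h\in\cU_g$ if and only if $h$ has a representation.
\item[(b)] Every representation of $h$ satisfies $\deg Y<(\deg h-\deg g)/3+\deg g$.
\item[(c)] If $h\in\cU_g$ and $\deg h\geq4\deg g$, then $h$ has exactly $(3,q-1)$ representations.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Proposition~3.1]{AN21}, we have $h\in\cU_g$ if and only if $gX^3-hY^3\in F^*$ for some $X,Y\in F[t]$. By \cite[Lemma~3.3]{AN21}, if $h$ is non-constant we can then choose $X,Y$ with $(gX^3)'\neq0$. Scaling makes $Y$ monic, and (a) follows.

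Put $a=(\deg h-\deg g)/3=\deg X-\deg Y$. By \eqref{eq:deriv}, we have $2\deg Y<\deg X+\deg g$, which is (b).

For (c), take two representations $(\alpha_i,X_i,Y_i)$ with $\deg Y_1\leq\deg Y_2$. Then
$$g\bigl((X_1Y_2)^3-(X_2Y_1)^3\bigr)=\alpha_1Y_2^3-\alpha_2Y_1^3.$$
Since $p\neq3$, at most one of the three factors $X_1Y_2-\zeta X_2Y_1$ with $\zeta\in\overline F$, $\zeta^3=1$, has degree below $\deg(X_1Y_2)$. If the two sides were non-zero, we would get $\deg Y_2\geq2\deg X_1\geq2a\geq a+\deg g$, contrary to (b). Hence $Y_1=Y_2$, $\alpha_1=\alpha_2$ and $X_1^3=X_2^3$. Conversely, $X$ may be multiplied by any of the $(3,q-1)$ cube roots of unity in $F$.
\end{proof}

\begin{lemma}\label{lem:linear}
The operator $\cD$ on $F(t)$ is $F(t^p)$-linear and is not surjective. Its restriction to $F[t]_{\leq r}$ has a kernel of size $\asymp q^{r/p}$ and an image of size $\asymp q^{(1-1/p)r}$.
\end{lemma}

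\begin{proof}
Linearity is clear. Choose $j\geq1$ with $p\mid3j+1$. Then $\cD(g^jV)=3g^{j+1}V'$, so the kernel is $g^jF(t^p)$. As $F(t)$ has finite dimension over $F(t^p)$, the operator is not surjective. The kernel contains $g^jF[t^p]$, and the degrees of its non-zero elements are all congruent mod $p$. Its intersection with $F[t]_{\leq r}$ therefore has dimension $r/p+O(1)$ over $F$.
\end{proof}

The next result takes the place of Proposition~\ref{prop:key}.

\begin{proposition}\label{prop:largeY}
Let $\alpha\in F^*$ and $(1-\delta)n<y<n+\deg g$. There are $O(q^{(1-\delta+\epsilon)n})$ monic $Y$ of degree $y$ such that $Y^3\mid gX^3-\alpha$ for some $X$ with $\deg X\leq n+y$ and $\cD X\neq0$.
\end{proposition}

\begin{proof}
First let $p$ be odd. By \eqref{eq:deriv}, we have $\cD X=VY^2$ for one of $O(q^{n-y})$ polynomials $V\neq0$. Fix $V$, and let $\mathcal Y$ be the set of $Y$ that occur with it. For $Y_1,Y_2\in\mathcal Y$, put $U_1=Y_1-Y_2$ and $U_2=Y_1+Y_2$. These determine $Y_1$ and $Y_2$, and $VU_1U_2$ lies in the image of $\cD$.

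For fixed $U_1\neq0$, Lemma~\ref{lem:linear} confines $U_2$ to a proper $F(t^p)$-subspace of $F(t)$. Such a subspace omits some $t^i$ with $0\leq i<p$, so it meets $t^iF[t^p]$ only in $0$. Hence it contains $O(q^{y-y/p})$ polynomials of degree at most $y$. We obtain $|\mathcal Y|^2\ll q^y+q^{2y-y/p}$. The sum over $V$ is then $O(q^{n-y/(2p)})$, and $y/(2p)>(1-\delta)n/(2p)=\delta n$.

\medskip

Now let $p=2$. The second Hasse derivative $\partial_2$ is the $F$-linear map with $\partial_2t^i=\binom i2t^{i-2}$. It satisfies $\partial_2(AB)=A\partial_2B+A'B'+B\partial_2A$ and treats fourth powers as constants. Put $Z=g^3X$ and write $gX^3-\alpha=hY^3$. Then $Z'=g^2\cD X$ is a non-zero multiple of $Y^2$. Applying $\partial_2$ to $Z^3=g^8(\alpha+hY^3)$ shows that $Y$ divides $Z^2\partial_2Z+ZZ'^2$. Since $(Y,Z)=1$, we get $Y\mid\partial_2Z$.

Write $Z=A_0^4+tA_1^4+t^2A_2^4+t^3A_3^4$, where $\deg A_i\leq n/2+O(1)$, and put
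$$U=A_1^2+tA_3^2,\qquad V=A_2^2+A_1A_3.$$
Then $Z'=U^2$ and $\partial_2Z=A_2^4+tA_3^4=V^2+A_3^2U$. Hence $U\neq0$, $Y\mid U$ and $Y\mid V^2$.

Write $Y=Y_1Y_2^2$ with $Y_1$ square-free. There are $O(q^{(1-\delta)n})$ polynomials $Y$ with $\deg Y_2>y-(1-\delta)n$. For the others, $Y_1Y_2$ is a common divisor of $U$ and $V$ of degree at least $(1-\delta)n$. Writing $U=bY_1Y_2$ and $V=aY_1Y_2$, we get
\begin{equation}\label{eq:conic}
b(A_2^2+A_1A_3)=a(A_1^2+tA_3^2),\qquad b\neq0,\quad\deg a,\deg b\leq\delta n+O(1).
\end{equation}

Fix $a$, $b$ and $A_3\neq0$. The difference $(B_1,B_2)$ of two solutions $(A_1,A_2)$ of \eqref{eq:conic} satisfies $bB_2^2=B_1(bA_3+aB_1)$. If $B_1\neq0$, every irreducible polynomial not dividing $bA_3$ therefore occurs in $B_1$ to an even power. So $B_1$ is a square times a divisor of $bA_3$, which leaves $O(q^{n/4+\epsilon n})$ choices for $A_1$. When $A_3=0$ there are $O(q^{n/2})$ choices for $A_1$.

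Summing over $a$, $b$ and $A_3$ gives $O(q^{(2\delta+3/4+\epsilon)n})$ possibilities for $U$. Finally, $Y$ divides $U$, and $2\delta+3/4=1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ft}]
Fix $\alpha\in F^*$, and let $\rho(w)$ be the number of roots of $gX^3-\alpha$ mod $w$. It is multiplicative, with $\rho(P^j)=\rho(P)\leq3$ for irreducible $P$. Thus $\rho(w)\ll|w|^\epsilon$. For monic $Y$ of degree $y$, let $R(Y)$ be the number of $X$ such that $(\alpha,X,Y)$ represents a square-free $h\in F[t]_{\leq N}$. By Lemma~\ref{lem:rep}, the $h$ of degree below $4\deg g$ have $O(1)$ representations in all, and it suffices to prove
$$\sum_YR(Y)=q^{n+1}+O(q^{(1-\delta+\epsilon)n}).$$

We have $R(Y)=0$ for $y\geq n+\deg g$, and $R(Y)\leq\rho(Y)(q^{n+1-2y}+1)$ for all $Y$. The second bound shows that the range $\delta n<y\leq(1-\delta)n$ contributes to the error term only. Combined with Proposition~\ref{prop:largeY}, it gives the same for $y>(1-\delta)n$.

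For $y\leq\delta n$, write $R(Y)=\sum_d\mu(d)R_d(Y)$. Here $d$ is monic, and $R_d(Y)$ counts the $X$ with $\deg X\leq n+y$, $\cD X\neq0$ and $d^2Y^3\mid gX^3-\alpha$. Since $\delta\leq1/(2p-1)$, we have
\begin{equation}\label{eq:delta}
(1+\delta)/p\leq(1+\delta)(1-1/p)\leq1-\delta.
\end{equation}

Suppose $\deg(dY)>n/2$. Then $\deg(d^2Y^3)>n+y$, so $R_d(Y)\leq\rho(dY)$. Moreover, by \eqref{eq:deriv}, $R_d(Y)$ vanishes unless $dY^2$ divides a non-zero element of $\cD(F[t]_{\leq(1+\delta)n})$. By Lemma~\ref{lem:linear}, \eqref{eq:delta} and the divisor bound, all these terms contribute $O(q^{(1-\delta+\epsilon)n})$.

Suppose $\deg(dY)\leq n/2$. There are $O(q^{(1+\delta)n/p})$ relevant $X$ with $\cD X=0$, and each satisfies $d^2Y^3\mid gX^3-\alpha$ for $O(q^{\epsilon n})$ pairs $(d,Y)$. By \eqref{eq:delta}, we may drop the condition $\cD X\neq0$. The number of $X$ is then exactly $q^{n+1}\rho(dY)/|dY|^2$.

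Every pair $(d,Y)$ missing from this last sum has $\deg(dY)>\delta n$. Completing the sum therefore costs $O(q^{(1-\delta+\epsilon)n})$, and the completed sum is
$$q^{n+1}\sum_{w\text{ monic}}\frac{\rho(w)}{|w|^2}\sum_{d\mid w}\mu(d)=q^{n+1}.$$
This proves the theorem.
\end{proof}

\section{Further Questions}

We do not expect our error terms to be optimal. If the roots of $f$ mod $Y^3$ behaved randomly, the solutions of \eqref{eq:thue} with $m\leq N$ and $|Y|>N^{1/6}$ would number about $N^{1/6}$. We have also kept $k$ fixed throughout.

\begin{question}
\begin{itemize}
\item[(a)] Does Theorem~\ref{thm:main} hold with the error $O(N^{1/6+\epsilon})$, and Theorem~\ref{thm:Ft} with $\delta=1/2$?

\smallskip

\item[(b)] Do the main terms of Theorem~\ref{thm:main} remain asymptotically correct, uniformly for $k\leq N^{1-\epsilon}$?
\end{itemize}
\end{question}

\begin{thebibliography}{OAI26b}

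\bibitem[AN21]{AN21} Z.~S. Aygin and K.~D. Nguyen, \emph{Monogenic pure cubics}, J. Number Theory \textbf{219} (2021), 356--367; corrigendum, \textbf{242} (2023), 244. Statements are numbered as in the arXiv version of September 2020.

\bibitem[BP89]{BP89} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[BC24]{BC24} T. Browning and S. Chan, \emph{Almost all quadratic twists of an elliptic curve have no integral points}, arXiv:2401.04375.

\bibitem[Cha22]{Cha22} S. Chan, \emph{Integral points on cubic twists of Mordell curves}, arXiv:2203.11366.

\bibitem[Chu26]{Chu26} G.~V. Chudnovsky, \emph{Cubic Thue equations $F(x,y)=1$: at most five solutions for large discriminant and at most eight with one exception}, arXiv:2612.29186.

\bibitem[ES86]{ES86} J.-H. Evertse and J.~H. Silverman, \emph{Uniform bounds for the number of solutions to $Y^n=f(X)$}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 237--248.

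\bibitem[Gra07]{Gra07} A. Granville, \emph{Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. IMRN (2007), no.~8.

\bibitem[HB02]{HB02} D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem[HB12]{HB12} D.~R. Heath-Brown, \emph{Square-free values of $n^2+1$}, Acta Arith. \textbf{155} (2012), 1--13.

\bibitem[Nai76]{Nai76} M. Nair, \emph{Power free values of polynomials}, Mathematika \textbf{23} (1976), 159--183.

\bibitem[OAI26a]{OAI26a} OpenAI, Lean proof of the $abc$ inequality, theorem \texttt{abc.variants.lt\_constant\_mul} in the namespace \texttt{OAI.NumberTheory.ABC}, 2026.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Squarefree values of quartics and power-free values of polynomials}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Poo03]{Poo03} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

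\bibitem[Reu15]{Reu15} T. Reuss, \emph{Power-free values of polynomials}, Bull. Lond. Math. Soc. \textbf{47} (2015), 270--284; arXiv:1307.2802.

\end{thebibliography}
\end{document}
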